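\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tensor}{\otimes}
\newcommand{\tb}{\bar\vartheta}
\newcommand{\chic}{\chi_{C^*}}
\newcommand{\cto}{\xrightarrow{C^*}}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\allowdisplaybreaks

\begin{document}

\title{Quantum families of colorings and the Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum family of graph colorings is usually indexed by a quantum set, whose atoms are finite-dimensional. Dropping this restriction yields the C*-chromatic number. We prove that it is determined by the Lov\'asz number to within two colors. If the complement of a graph has Lov\'asz number $k\geq 2$, then the C*-chromatic number of the graph lies between $k$ and $\lceil k^2/(k-1)\rceil$. The same is true of every quantum graph on a quantum set. The upper bound is optimal: for $n \geq 6$, all finite graphs with parameter at most $k$ are $n$-colorable in this sense if and only if $n \geq k^2/(k-1)$. We also prove that the C*-Shannon capacity of every finite graph equals its Lov\'asz number. In fact, the Lov\'asz number is the only normalized multiplicative graph parameter that is monotone under quantum families of homomorphisms with unrestricted index.
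\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about the number of colors that a graph needs when it is colored by a quantum family of functions, and the family may be indexed by any nonempty quantum space. We show that this number is essentially the Lov\'asz number.

Kornell \cite{Kornell20} defines a quantum set to be a set of nonzero finite-dimensional Hilbert spaces, called its atoms. He considers the alternative of admitting infinite-dimensional atoms, that is, of working with all atomic von Neumann algebras, and he rejects it on structural grounds. His motivating example is graph coloring. A family of proper $n$-colorings of a graph $G$, indexed by an atom $H$, amounts to projections $p_u^c$ on $H$, one for each vertex $u$ and color $c$, such that
\begin{equation}\label{coloring}
\sum_{c=1}^n p_u^c = 1 \quad \text{for all } u, \qquad\qquad p_u^c\,p_v^c = 0 \quad \text{for all } c \text{ and all adjacent } u, v.
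\end{equation}
The least $n$ for which these equations have a solution on a nonzero finite-dimensional Hilbert space is the quantum chromatic number $\chi_q(G)$ \cite{CMNSW}, \cite[Proposition 1.2]{Kornell20}.

The equations make sense on every Hilbert space. They then describe the quantum families of noncommutative topology \cite{Soltan} and of noncommutative measure theory \cite{Kornell17}. The least $n$ for which they have a solution on some nonzero Hilbert space is the C*-chromatic number $\chic(G)$ of Ortiz and Paulsen \cite{OP}. Thus, $\chic(G) \leq n$ exactly when the compact quantum space of proper $n$-colorings of $G$ is nonempty.

Write $\tb(G)$ for the Lov\'asz number of the complement of $G$. It is the value of a semidefinite program, and it is a lower bound for $\chic(G)$ \cite{OP}. The corresponding lower bound for the ordinary chromatic number can be very weak, as $\tb$ may be bounded while $\chi$ grows polynomially in the number of vertices. Our main theorem says that for $\chic$, it is never off by more than two. We state it for quantum graphs, which include all ordinary graphs, finite or infinite. The definitions are in section \ref{definitions}.

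\begin{theorem}\label{main}
Let $\G$ be a quantum graph with at least one edge, and assume that $k = \tb(\G)$ is finite. Then
\[
\lceil k \rceil \;\leq\; \chic(\G) \;\leq\; \left\lceil \frac{k^2}{k-1} \right\rceil \;\leq\; \lceil k \rceil + 2 .
\]
If $\tb(\G)$ is infinite, then so is $\chic(\G)$.
\end{theorem}

The expression $k^2/(k-1)$ is not an artifact of the construction.

\begin{theorem}\label{sharp}
Let $n \geq 6$ be an integer, and let $k \geq 2$ be a real number. The following are equivalent:
\begin{enumerate}
\item $n \geq k^2/(k-1)$
\item every quantum graph $\G$ with $\tb(\G) \leq k$ satisfies $\chic(\G) \leq n$
\item every finite ordinary graph $G$ with $\tb(G) \leq k$ satisfies $\chic(G) \leq n$
\end{enumerate}
\end{theorem}

In particular, for each integer $k \geq 5$, some finite graph has $\tb(G) \leq k$ and $\chic(G) = k+2$. The implication $(1) \Rightarrow (2)$ also holds for $n = 4$ and $n = 5$. We have not been able to decide whether its converse does.

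The same phenomenon governs homomorphisms. The C*-Shannon capacity $\Theta_{C^*}$ is defined like the Shannon capacity, with quantum families of homomorphisms in place of homomorphisms \cite{GGL}.

\begin{theorem}\label{capacity}
Every nonempty finite graph $G$ satisfies $\Theta_{C^*}(G) = \vartheta(G)$.
\end{theorem}

These results measure what is at stake in the choice of finite-dimensional atoms. Once that requirement is removed, the only obstruction to coloring that survives, up to two colors, is the one that a semidefinite program can see.

\begin{convention}
A \emph{quantum family} is always indexed by a nonzero Hilbert space, and that space may have any dimension. We make no claim about the finite-dimensional parameter $\chi_q$ except where we say so.
\end{convention}

\subsection{relation to earlier work}
The known comparisons between the various chromatic numbers are
\[
\tb(G) \leq \chic(G) \leq \chi_{qc}(G) \leq \chi_q(G) \leq \chi(G),
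\]
where $\chi_{qc}$ refers to solutions of \eqref{coloring} in a C*-algebra with a tracial state \cite{PSSTW, OP}. Helton, Meyer, Paulsen and Satriano \cite{HMPS} studied the algebra presented by \eqref{coloring}, and they made the surprising discovery that with four colors it is never zero, provided that positivity is ignored. Paddock and Slofstra \cite{PS} constructed a synchronous game whose C*-algebra is nonzero but has no tracial state. Harris \cite{Harris} showed that every synchronous game can be encoded in a $3$-coloring game. It follows from his reduction and from Slofstra's theorem \cite{Slofstra} that the condition $\chic(G) \leq 3$ is undecidable. To our knowledge, no upper bound on $\chic$ in terms of $\tb$ was previously known.

Recent progress has been on finite-dimensional entanglement. Ciardo and Mottet \cite{CM} proved that graphs with $\chi_q = 3$ can have arbitrarily large chromatic number. Kidmose-Frederiksen and Nielsen \cite{KN} proved that quantum $n$-colorability is undecidable for each $n \geq 3$. Lalonde \cite{Lalonde} obtained quantum colorings from real orthogonal representations, with a number of colors that depends on the dimension of the representation. Theorem \ref{main} has no such dependence.

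In zero-error information theory, it was long conjectured that the Lov\'asz number is a quantum version of the Shannon capacity. Li and Zuiddam \cite{LZ} showed that this fails for finite-dimensional quantum homomorphisms, and Gao, Gribling and Li \cite{GGL} showed that it fails for tracial ones. It has very recently been shown to fail for entanglement-assisted communication as well \cite{EA}. Gao, Gribling and Li also characterized $\Theta_{C^*}$ as the minimum over an asymptotic spectrum of graphs. We show that this spectrum is a single point (Corollary \ref{unique}), in contrast with the continuum of points that Mghirbi and Douglas \cite{MD} found in the entanglement-assisted spectrum.

The ingredients of our constructions are borrowed. The Hilbert spaces are versions of the full Fock space, and the projections are assembled from iterated Naimark dilations. The auxiliary projections of section \ref{chain} are obtained by the reflections that Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS} used to decide which scalars are sums of $n$ projections. Theorem \ref{capacity} relies on the description of the order of Lov\'asz numbers by Cubitt, Man\v{c}inska, Roberson, Severini, Stahlke and Winter \cite{CMRSSW}. Another effect of infinite-dimensional indices, on extensions of continuous maps, appears in \cite{KornellExt}.

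\subsection{outline and consequences}
Section \ref{definitions} gives the definitions and the lower bound in Theorem \ref{main}. Section \ref{chain} constructs a chain of finite-dimensional Hilbert spaces with $n$ projections on each. Section \ref{construction} tensors this chain with a Fock space to prove the upper bound. Section \ref{optimality} runs the same chain against an arbitrary quantum family of colorings to prove Theorem \ref{sharp}. Section \ref{homomorphisms} treats homomorphisms and proves Theorem \ref{capacity}. An estimate on Krawtchouk polynomials is postponed to the appendix.

Theorem \ref{main} has several immediate consequences for finite graphs. The C*-chromatic number, though uncomputable, can be approximated in polynomial time up to an additive constant. A sum-of-squares proof that \eqref{coloring} has no operator solution, of whatever degree, improves on the Lov\'asz bound by at most two colors. Almost all graphs on $N$ vertices have C*-chromatic number of order $\sqrt N$, because that is the order of their Lov\'asz number \cite{Juhasz}. Finally, let $8$ divide $D$, and consider the graph on $\{\pm 1\}^D$ that joins vectors at Hamming distance $3D/4$. It has $\tb \leq 3$ and hence $\chic \leq 5$, while its chromatic number is at least a fixed power of its number of vertices \cite{FR}.

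\subsection{colorings without traces}
We illustrate Theorem \ref{main} by separating $\chic$ from $\chi_{qc}$ polynomially, on explicit graphs. Let $G_1$ be the intersection graph of the $27$ lines on a smooth cubic surface. It is strongly regular, and its adjacency matrix $A$ has eigenvalues $10$, $1$ and $-5$, with multiplicities $1$, $20$ and $6$. Let $G_m$ be its $m$-th strong power.

\begin{proposition}
For all $m \geq 1$, we have $\chic(G_m) \leq 3^m + 2$ and $\chi_{qc}(G_m) \geq (27/7)^m$.
\end{proposition}

For example, $G_2$ has $729$ vertices, and its C*-algebra of $11$-colorings is nonzero. That algebra has no tracial state, and in particular no finite-dimensional representation, even if $14$ colors are allowed.

\begin{proof}
Projecting the standard basis onto the eigenspace of $-5$ and normalizing, we obtain unit vectors $z_u$ with inner product $-1/2$ along the edges of $G_1$. The unit vectors $y_u = (\sqrt{1/3}, \sqrt{2/3}\, z_u)$ are orthogonal along these edges. Their $m$-fold tensor products are therefore orthogonal along the edges of $G_m$, and each has component $3^{-m/2}$ in a fixed direction. Removing that component and normalizing, we obtain unit vectors with inner product $-1/(3^m-1)$ along the edges. Hence $\tb(G_m) \leq 3^m$, and Theorem \ref{main} gives the first inequality.

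The second is Haemers's argument \cite{Haemers} in its tracial form \cite{LZ, GGL}. The matrix $M = (1-A)^{\tensor m}$ has rank $r = 7^m$ and unit diagonal, and it vanishes on pairs of distinct nonadjacent vertices. Write $M_{uv} = \ip{a_u}{b_v}$ with $a_u, b_v \in \CC^r$. The operators $e_u = |b_u\rangle\langle a_u|$ are idempotents of trace one, and $e_ue_v = 0$ for distinct nonadjacent $u$ and $v$. Let $(p_u^c)$ solve \eqref{coloring} in a C*-algebra with a tracial state $\tau$. For each color $c$, the sum $\sum_u e_u \tensor p_u^c$ is an idempotent, so it is similar to a projection, and its value under $\Tr \tensor \tau$ is at most $r$. Thus $\sum_u \tau(p_u^c) \leq 7^m$. Summing over $c$, we obtain $27^m \leq 7^m n$.
\end{proof}

\subsection{notation and terminology}
Hilbert spaces are complex, and inner products are linear in the second variable. We write $\dagger$ for the Hermitian adjoint, $L(H,K)$ for the space of bounded operators, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Projections are self-adjoint. The orthogonal complement of $K$ in $H$ is $H \ominus K$. Ordinary graphs are simple. We write $\overline G$ for the complement, $G \boxtimes G'$ for the strong product, and $K_m$ for the complete graph. For finite $G$, the Lov\'asz number is $\vartheta(G) = \tb(\overline G)$. It is multiplicative for the strong product, and $\vartheta(\overline{K_m}) = m$ \cite{Lovasz}.

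\section{Colorings of quantum graphs}\label{definitions}

Following \cite{Kornell20}, a \emph{quantum set} $\X$ is given by a set $\At(\X)$ of nonzero finite-dimensional Hilbert spaces. A \emph{binary relation} $R$ on $\X$ assigns a subspace $R(X,X')$ of $L(X,X')$ to each pair of atoms. These are the quantum relations of Weaver \cite{Weaver}.

\begin{definition}
A \emph{quantum graph} is a pair $\G = (\X, R)$ such that $R(X,X')^\dagger = R(X',X)$ for all atoms $X$ and $X'$, and such that every operator in $R(X,X)$ has trace zero. It \emph{has an edge} if some $R(X,X')$ is nonzero.
\end{definition}

An ordinary graph is regarded as a quantum graph with a one-dimensional atom for each vertex. The subspace assigned to a pair of vertices is nonzero exactly when they are adjacent.

\begin{definition}\label{family}
A \emph{quantum family of $n$-colorings} of $\G$, indexed by a nonzero Hilbert space $H$, consists of projections $p_X^1, \ldots, p_X^n$ on $X \tensor H$ that sum to $1$, for each atom $X$, such that
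\[
p_{X'}^c \,(r \tensor 1)\, p_X^c = 0
\]
for all colors $c$, all atoms $X$ and $X'$, and all $r \in R(X,X')$. The least $n$ for which such a family exists is $\chic(\G)$.
\end{definition}

For an ordinary graph, this is \eqref{coloring}. For finite quantum graphs, colorings of this kind are studied in \cite{BGH}. When $H$ is finite-dimensional, the projections describe a function from the Cartesian product of $\X$ with the atom $H$ to the set of colors \cite[Theorem 7.4]{Kornell20}.

\begin{definition}\label{vector}
Let $k > 1$. A \emph{vector $k$-coloring} of $\G$ consists of a Hilbert space $Z$ and an isometry $z_X \colon X \to X \tensor Z$ for each atom $X$, such that
\[
z_{X'}^\dagger \,(r \tensor 1)\, z_X = -\frac{r}{k-1}
\]
for all atoms $X$ and $X'$ and all $r \in R(X,X')$. The infimum of all $k$ for which a vector $k$-coloring exists is $\tb(\G)$.
\end{definition}

For an ordinary graph, this is an assignment of unit vectors with inner product $-1/(k-1)$ along every edge. For a finite ordinary graph, the infimum is the Lov\'asz number of the complement \cite{KMS}. For a quantum graph with one atom, the definition is a Stinespring form of the dual semidefinite program for the quantum Lov\'asz number of the operator system $R^\perp$ \cite{DSW, Stahlke}, but we will not use this. Comparing norms in the definition, we see that $\tb(\G) \geq 2$ whenever $\G$ has an edge.

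\begin{lemma}\label{monotone}
The quantum graph $\G$ has a vector $k$-coloring for every $k > \tb(\G)$.
\end{lemma}

\begin{proof}
Let $(z_X)$ be a vector $k_0$-coloring with $k_0 < k$, and let $\theta = 1/(k_0-1)$. The isometries $z'_X = (z_X \tensor 1_Z) z_X$ compress $r \tensor 1 \tensor 1$ to $\theta^2 r$. For $0 \leq \lambda \leq 1$, the isometries $\sqrt\lambda\, z_X \oplus \sqrt{1-\lambda}\, z'_X$ from $X$ to $X \tensor (Z \oplus (Z \tensor Z))$ therefore compress $r \tensor 1$ to $(-\lambda\theta + (1-\lambda)\theta^2) r$. This coefficient takes every value between $-\theta$ and $0$.
\end{proof}

The next proposition is known for ordinary graphs \cite{OP}, and its proof is the usual one.

\begin{proposition}\label{lower}
Every quantum graph $\G$ with an edge satisfies $\tb(\G) \leq \chic(\G)$.
\end{proposition}

\begin{proof}
Let $(p_X^c)$ be a quantum family of $n$-colorings indexed by $H$. Since $\G$ has an edge, $n \geq 2$. Fix a unit vector $h \in H$ and unit vectors $s_1, \ldots, s_n \in \CC^n$ with pairwise inner products $-1/(n-1)$. The equation $z_X x = \sum_c p_X^c(x \tensor h) \tensor s_c$ defines an isometry $X \to X \tensor H \tensor \CC^n$. For $r \in R(X,X')$, $x \in X$ and $x' \in X'$,
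\begin{align*}
\ip{z_{X'}x'}{(r \tensor 1) z_X x}
&= \sum_{b,c} \ip{s_b}{s_c}\, \ip{x' \tensor h}{p_{X'}^b (r \tensor 1) p_X^c (x \tensor h)}
= -\frac{\ip{x'}{rx}}{n-1},
\end{align*}
because the terms with $b = c$ vanish, whatever coefficient they are given.
\end{proof}

\section{A chain of projections}\label{chain}

Fix an integer $n \geq 4$, and define
\[
\alpha_0 = n, \qquad \alpha_{j+1} = n - \frac{\alpha_j}{\alpha_j - 1}, \qquad \beta = \frac{n + \sqrt{n^2 - 4n}}{2}.
\]
The map $\alpha \mapsto n - \alpha/(\alpha-1)$ is strictly increasing on $(1,\infty)$, and $\beta \geq 2$ is its largest fixed point. Since $\alpha_0 > \beta$ and $\alpha_1 < \alpha_0$, the sequence $(\alpha_j)$ decreases strictly to $\beta$. The fixed-point equation says that $n = \beta^2/(\beta-1)$, and the function $k^2/(k-1)$ is strictly increasing for $k \geq 2$. Hence,
\begin{equation}\label{threshold}
n \geq \frac{k^2}{k-1} \quad \Longleftrightarrow \quad k \leq \beta \qquad\qquad (k \geq 2).
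\end{equation}

The following construction alternates the two reflections of \cite{KRS}.

\begin{lemma}\label{reflections}
For $j \geq 0$ and $1 \leq c \leq n$, there exist finite-dimensional Hilbert spaces $L_j$, projections $q_j^c$ on $L_j$, and linear maps $b_j^c \colon q_j^c L_j \to L_{j+1}$ with the following properties.
\begin{enumerate}
\item We have $L_0 = \CC$ and $q_0^c = 1$, and $\sum_c q_j^c = \alpha_j \cdot 1$ for each $j$.
\item For each $j$, the maps
\[
\iota_j^c \colon q_j^c L_j \to L_j \oplus L_{j+1}, \qquad \iota_j^c \eta = (\alpha_j^{-1/2}\eta,\; b_j^c \eta),
\]
are isometries, and $L_j \oplus L_{j+1}$ is the orthogonal direct sum of their ranges.
\item The map $(1 - 1/\alpha_j)^{-1/2}\, b_j^c$ is an isometry onto the kernel of $q_{j+1}^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $L_j$ and the projections $q_j^c$ have been defined, with sum $\alpha_j$. Let $\Lambda$ be the external direct sum of the spaces $q_j^c L_j$. The map $J\eta = (\alpha_j^{-1/2} q_j^c \eta)_c$ is an isometry from $L_j$ into $\Lambda$. Define $L_{j+1} = \Lambda \ominus J L_j$, and identify $\Lambda$ with $L_j \oplus L_{j+1}$ using $J$.

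Let $\iota_j^c$ be the inclusion of the $c$-th summand of $\Lambda$. Its first component is $J^\dagger \iota_j^c \eta = \alpha_j^{-1/2}\eta$. Calling its second component $b_j^c$, we obtain (2). It follows that $b_j^{c\dagger} b_j^c = 1 - 1/\alpha_j$, so $t^c = (1-1/\alpha_j)^{-1} b_j^c b_j^{c\dagger}$ is the projection onto the range of $b_j^c$. Compressing the equation $\sum_c \iota_j^c \iota_j^{c\dagger} = 1$ to $L_{j+1}$, we find that $\sum_c t^c = \alpha_j/(\alpha_j-1)$. The projections $q_{j+1}^c = 1 - t^c$ satisfy (3), and their sum is $\alpha_{j+1}$.
\end{proof}

\section{From vector colorings to quantum families}\label{construction}

The index space of our family is graded. Each colored vector has a component in some degree $j$, which does not record the vertex, and a component in degree $j+1$, which does. A vector coloring makes the contributions of these two components cancel along every edge. The chain of section \ref{chain} keeps vectors of the same color in consecutive degrees out of each other's way.

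\begin{theorem}\label{upper}
Let $n \geq 4$. Every quantum graph $\G$ with $\tb(\G) \leq \beta$ has a quantum family of $n$-colorings.
\end{theorem}

\begin{proof}
For each $j \geq 0$, we have $\alpha_j > \beta \geq \tb(\G)$. By Lemma \ref{monotone}, there is a vector $\alpha_j$-coloring $z_{X,j} \colon X \to X \tensor Z_j$. Define
\[
F_0 = \CC, \qquad F_{j+1} = Z_j \tensor F_j, \qquad H = \bigoplus_{j \geq 0} F_j \tensor L_j.
\]
The space $H$ is nonzero. We refer to the summand $X \tensor F_j \tensor L_j$ of $X \tensor H$ as its part of degree $j$. The isometries $w_{X,j} = z_{X,j} \tensor 1 \colon X \tensor F_j \to X \tensor F_{j+1}$ satisfy
\begin{equation}\label{compress}
w_{X',j}^\dagger \,(r \tensor 1)\, w_{X,j} = -\frac{r \tensor 1}{\alpha_j - 1} \qquad\qquad (r \in R(X,X')).
\end{equation}

Fix an atom $X$. Define closed subspaces $M_{X,j}$ of $X \tensor F_j$ recursively by
\[
M_{X,0} = X \tensor F_0, \qquad M_{X,j+1} = (X \tensor F_{j+1}) \ominus w_{X,j} M_{X,j}.
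\]
Splitting each part of positive degree accordingly and regrouping, we obtain an orthogonal decomposition
\[
X \tensor H = \bigoplus_{j \geq 0} \Big[ (M_{X,j} \tensor L_j) \oplus (w_{X,j} M_{X,j} \tensor L_{j+1}) \Big].
\]
The isometry $w_{X,j}$ identifies the $j$-th bracket with $M_{X,j} \tensor (L_j \oplus L_{j+1})$. By Lemma \ref{reflections}(2), this bracket is the orthogonal direct sum of subspaces $V_{X,j}^1, \ldots, V_{X,j}^n$, where $V_{X,j}^c$ is the closed span of the vectors
\begin{equation}\label{spanning}
\alpha_j^{-1/2}\, \xi \tensor \eta \;+\; w_{X,j}\xi \tensor b_j^c \eta \qquad\qquad (\xi \in M_{X,j},\ \eta \in q_j^c L_j).
\end{equation}
Let $p_X^c$ be the projection onto $\bigoplus_j V_{X,j}^c$. Then $\sum_c p_X^c = 1$.

It remains to show that $\ip{v'}{(r \tensor 1)v} = 0$ whenever $r \in R(X,X')$, $v \in V_{X,j}^c$ and $v' \in V_{X',j'}^c$. We may assume that $v$ and $v'$ have the form \eqref{spanning}, with data $(\xi,\eta)$ and $(\xi',\eta')$. The operator $r \tensor 1$ preserves degrees, and it does not act on the tensor factors $L_i$.

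If $|j - j'| \geq 2$, then $v$ and $v'$ have no degree in common. If $j' = j+1$, then their only common degree is $j+1$, and the inner product is a multiple of $\ip{\eta'}{b_j^c\eta}$. This vanishes because $\eta'$ is in the range of $q_{j+1}^c$ and $b_j^c \eta$ is in its kernel. The case $j = j'+1$ is symmetric. Finally, if $j = j'$, then \eqref{compress} and Lemma \ref{reflections}(3) give
\[
\ip{v'}{(r \tensor 1)v} = \ip{\xi'}{(r \tensor 1)\xi}\, \ip{\eta'}{\eta} \left( \frac{1}{\alpha_j} - \frac{1}{\alpha_j - 1}\Big(1 - \frac{1}{\alpha_j}\Big) \right) = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound and the last sentence follow from Proposition \ref{lower}. Since $k \geq 2$, the number $k^2/(k-1) = k + 1 + 1/(k-1)$ lies between $4$ and $k+2$. Let $n$ be its ceiling. Then $k \leq \beta$ by \eqref{threshold}, and Theorem \ref{upper} applies.
\end{proof}

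\section{Optimality}\label{optimality}

Throughout this section, $n \geq 6$. Then $\beta \geq 3 + \sqrt 3 > 4.73$, and
\begin{equation}\label{numbers}
\frac{n}{\beta} - 1 = \frac{1}{\beta - 1} < 0.268, \qquad n - \beta < 1.27, \qquad \frac{\alpha_1}{\beta} - 1 = \frac{n-\beta}{\beta(\beta-1)(n-1)} < 0.015.
\end{equation}

We will take a quantum family of colorings of a suitable graph on the discrete cube and extract its Fourier coefficients $E_c$ of degree zero and $Y_c$ of degree one. These will imitate the construction of section \ref{construction}: the operator $E_c$ is at most $1/k$, and it nearly annihilates the range of $Y_c$. The next lemma shows that this cannot happen when $k > \beta$.

\begin{lemma}\label{obstruction}
Let $k > \beta$, let $D \geq 1$, and let $H$ be a nonzero Hilbert space. There do not exist operators $0 \leq E_c \leq 1/k$ on $H$ and operators $Y_c \colon H \to \CC^D \tensor H$, for $1 \leq c \leq n$, such that $\sum_c E_c = 1$, $\sum_c Y_c = 0$, and
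\begin{equation}\label{hypotheses}
0.78\,E_c - \tfrac{10}{9} N_c \;\leq\; Y_c^\dagger Y_c \;\leq\; E_c, \qquad\qquad Y_c^\dagger (1 \tensor E_c) Y_c \;\leq\; \tfrac18 N_c,
\end{equation}
where $N_c = 1/k - E_c$.
\end{lemma}

\begin{proof}
Assume that such operators exist. Let $H_j = (\CC^D)^{\tensor j} \tensor H$. Tensoring with identities, we let $E_c$ and $N_c$ act on each $H_j$, and we let $Y_c$ map $H_j$ to $H_{j+1}$. We use the chain of Lemma \ref{reflections}, writing $t_j^c = 1 - q_j^c$.

We define linear maps $\varphi_j \colon L_j \to H_j$ recursively. Let $\varphi_0$ be any isometry. Given $\varphi_j$, Lemma \ref{reflections}(2) yields a unique linear map $\psi_j \colon L_j \oplus L_{j+1} \to H_{j+1}$ such that
\[
\psi_j \iota_j^c \eta = Y_c \varphi_j \eta \qquad\qquad (\eta \in q_j^c L_j).
\]
Let $\varphi_{j+1}$ be its restriction to $L_{j+1}$, and let $\rho_j$ be its restriction to $L_j$. Write $\mu_j = \|\varphi_j\|_2^2$. Whenever $\mu_j > 0$, define nonnegative numbers
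\[
x_j = \frac{1}{\mu_j}\sum_c \|E_c^{1/2} \varphi_j t_j^c\|_2^2, \qquad \sigma_j = \frac{1}{\mu_j}\sum_c \|N_c^{1/2} \varphi_j q_j^c\|_2^2, \qquad y_j = \max(x_j, \sigma_j).
\]
Because $\sum_c E_c = 1$, we have $\sum_c \|E_c^{1/2}\varphi_j q_j^c\|_2^2 = (1 - x_j)\mu_j$. Because $\sum_c q_j^c = \alpha_j$, it follows that
\begin{equation}\label{balance}
\sigma_j = x_j + \frac{\alpha_j}{k} - 1.
\end{equation}

Assume that $\mu_j > 0$. We estimate $\mu_{j+1}$ and $x_{j+1}$. Since $\psi_j = \sum_c Y_c \varphi_j \iota_j^{c\dagger}$ and $\sum_c Y_c = 0$,
\[
\rho_j = \alpha_j^{-1/2} \sum_c Y_c \varphi_j q_j^c = -\alpha_j^{-1/2} \sum_c Y_c \varphi_j t_j^c.
\]
The last sum is the product of the row $(Y_c\varphi_j t_j^c)_c$ and the column $(t_j^c)_c$, and the column has operator norm $\sqrt{n - \alpha_j}$. Using $Y_c^\dagger Y_c \leq E_c$, we obtain
\begin{equation}\label{rho}
\|\rho_j\|_2^2 \leq \frac{n - \alpha_j}{\alpha_j}\, x_j \mu_j.
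\end{equation}
We also have $\|\rho_j\|_2^2 + \mu_{j+1} = \|\psi_j\|_2^2 = \sum_c \|Y_c \varphi_j q_j^c\|_2^2$. The lower bound in \eqref{hypotheses} now gives
\begin{equation}\label{mass}
\mu_{j+1} \geq \Big( 0.78\,(1 - x_j) - \tfrac{10}{9}\sigma_j - \frac{n-\alpha_j}{\alpha_j}\, x_j \Big)\mu_j.
\end{equation}
Next, $\varphi_{j+1} b_j^c \eta = Y_c \varphi_j \eta - \alpha_j^{-1/2} \rho_j \eta$ for $\eta \in q_j^c L_j$. By Lemma \ref{reflections}(3),
\[
(1 - 1/\alpha_j)^{1/2}\, \|E_c^{1/2} \varphi_{j+1} t_{j+1}^c\|_2 \leq \|E_c^{1/2} Y_c \varphi_j q_j^c\|_2 + \alpha_j^{-1/2} \|E_c^{1/2} \rho_j\|_2 .
\]
We take the $\ell^2$-norm of both sides over $c$. Applying the last inequality of \eqref{hypotheses}, the equation $\sum_c E_c = 1$, and \eqref{rho}, we find that if $\mu_{j+1} > 0$, then
\begin{equation}\label{leak}
x_{j+1}\,\mu_{j+1} \leq \frac{1}{1 - 1/\alpha_j} \left( \sqrt{\frac{\sigma_j}{8}} + \frac{\sqrt{(n - \alpha_j)\, x_j}}{\alpha_j} \right)^{2} \mu_j .
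\end{equation}

We now claim that for all $j \geq 1$,
\begin{equation}\label{claim}
\mu_j > 0, \qquad y_j \leq 0.1, \qquad x_{j+1} \leq 0.8\, y_j.
\end{equation}
By \eqref{numbers} and \eqref{balance}, $y_j \leq x_j + 0.015$ whenever $j \geq 1$ and $\mu_j > 0$. At $j = 0$, we have $\mu_0 = 1$, $x_0 = 0$ and $\sigma_0 < 0.268$. Thus \eqref{mass} gives $\mu_1 \geq 0.48$, and \eqref{leak} gives $x_1 \mu_1 \leq \frac65 \cdot \frac{0.268}{8} = 0.0402$. Hence $x_1 \leq 0.084$ and $y_1 \leq 0.1$.

Suppose that $\mu_j > 0$ and $y_j \leq 0.1$. Since $\alpha_j > 4.73$ and $n - \alpha_j < 1.27$, inequalities \eqref{mass} and \eqref{leak} give
\[
\mu_{j+1} \geq (0.78 - 2.17\,y_j)\mu_j \geq 0.563\,\mu_j, \qquad\qquad x_{j+1}\mu_{j+1} \leq 0.45\, y_j \mu_j.
\]
Hence $\mu_{j+1} > 0$, $x_{j+1} \leq 0.8\,y_j$ and $y_{j+1} \leq 0.095$. This proves \eqref{claim}.

For all large $j$, we have $\alpha_j < k$, so $y_j = x_j$ by \eqref{balance}. Then \eqref{claim} implies that $x_j \to 0$. By \eqref{balance} again, $\sigma_j \to \beta/k - 1 < 0$, which is impossible.
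\end{proof}

\begin{proposition}\label{cube}
For each $k > \beta$, there is a finite graph $G$ with $\tb(G) \leq k$ and $\chic(G) > n$.
\end{proposition}

\begin{proof}
Choose an even integer $d_0$ and an odd integer $D_0$ such that $\theta = 2d_0/D_0 - 1$ is positive and $k_0 = 1 + 1/\theta$ satisfies $\beta < k_0 \leq k$. This is possible because such fractions are dense. By \eqref{numbers}, $\theta < 0.268$. Fix $k_1$ with $\beta < k_1 < k_0$. Let $D$ be a large odd multiple of $D_0$, and let $d = (1+\theta)D/2$, which is an even integer.

The vertices of $G$ are the elements of the group $V = \{u \in \{\pm1\}^D \mid u_1 \cdots u_D = 1\}$. Two vertices are adjacent if they differ in exactly $d$ coordinates. The unit vectors $u/\sqrt D$ have inner product $-\theta$ along the edges, so $\tb(G) \leq k_0 \leq k$.

For $S \subseteq \{1, \ldots, D\}$, write $u_S = \prod_{i \in S} u_i$. Since $D$ is odd, the functions $u \mapsto u_S$ with $|S| < D/2$ are exactly the characters of $V$. Let $z$ be a uniformly random element of $V$ with exactly $d$ negative coordinates, and let $\kappa_m = \EE\, z_S$ for $|S| = m$. In particular, $\kappa_1 = -\theta$. Define
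\begin{equation}\label{coefficients}
\lambda_m = 1 + \frac{\kappa_m}{\theta}, \qquad\qquad \omega_m = \frac{mD}{D-m} \left( \frac{\kappa_{m-1} + \theta\kappa_m}{1 - \theta^2} \right)^2 .
\end{equation}
By Lemma \ref{krawtchouk}, we may take $D$ so large that
\begin{equation}\label{large}
\lambda_m \geq \frac{9}{10} \quad \text{and} \quad \omega_m \leq \frac{\lambda_m}{8} \quad \text{for } 2 \leq m < \frac D2, \qquad\qquad \frac{8}{D-1} \leq \frac{1}{k_1} - \frac{1}{k_0}.
\end{equation}

Assume that $(p_u^c)$ is a quantum family of $n$-colorings of $G$, indexed by $H$. Fix a color $c$, and suppress it from the notation. Expand $p_u = \sum_{|S| < D/2} u_S\, \hat p_S$. Each coefficient $\hat p_S$ is self-adjoint. Let
\[
E = \hat p_\emptyset, \qquad A_m = \sum_{|S| = m} \hat p_S^{\,2}, \qquad Y\xi = \sum_{i=1}^D e_i \tensor \hat p_{\{i\}}\xi, \qquad N = \frac{1}{k_1} - E,
\]
where $(e_i)$ is the standard basis of $\CC^D$. Then $E \geq 0$ and $Y^\dagger Y = A_1$. As the color varies, the operators $E$ sum to $1$ and the operators $Y$ sum to $0$, because $\sum_c p_u^c = 1$ for every $u$. We will verify the remaining hypotheses of Lemma \ref{obstruction} for the parameter $k_1$, and this will be the desired contradiction.

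Averaging the equations $p_u^2 = p_u$ and $p_u p_{uz} = 0$ over $u$ and $z$, we obtain
\begin{equation}\label{parseval}
E^2 + \sum_{m \geq 1} A_m = E, \qquad\qquad E^2 + \sum_{m \geq 1} \kappa_m A_m = 0.
\end{equation}
Eliminating $A_1$ yields $\sum_{m \geq 2} \lambda_m A_m = E - k_0E^2$. This operator is positive, so $E \leq 1/k_0$. Since $k_0(E - 1/k_0)^2 \geq 0$, we also have
\begin{equation}\label{slack}
\sum_{m \geq 2} \lambda_m A_m \;\leq\; \frac{1}{k_0} - E \;\leq\; N - \frac{8}{D-1}.
\end{equation}
In particular, $\sum_{m \geq 2} A_m \leq \frac{10}{9}N$. Furthermore, $E^2 \leq E/k_0 \leq 0.22\,E$. The first equation of \eqref{parseval} now gives $0.78\,E - \frac{10}{9}N \leq A_1 \leq E$.

For the last hypothesis, fix a vertex $v$ and a coordinate $i$. Since $p_v p_{vz} = 0$ for every $z$,
\[
0 = p_v\, \EE\big[(z_i + \theta)\, p_{vz}\big] = p_v \sum_{|S| < D/2} \gamma(S,i)\, v_S\, \hat p_S, \qquad \text{where } \gamma(S,i) = \EE\big[(z_i + \theta) z_S\big].
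\]
The coefficient of the term $S = \{i\}$ is $1 - \theta^2$. Let $T_i(v)$ be the sum of all the other terms, so that $(1-\theta^2)\, v_i\, p_v\, \hat p_{\{i\}} = -p_v T_i(v)$. Multiplying each side on the left by its adjoint, we find that
\[
(1-\theta^2)^2\, \hat p_{\{i\}}\, p_v\, \hat p_{\{i\}} = T_i(v)^\dagger p_v T_i(v) \leq T_i(v)^\dagger T_i(v).
\]
We average over $v$, using the orthogonality of characters, and then sum over $i$:
\begin{equation}\label{derivative}
(1-\theta^2)^2\; Y^\dagger (1 \tensor E) Y \;\leq\; \sum_{|S| < D/2} \Big( \sum_{i \,:\, S \neq \{i\}} \gamma(S,i)^2 \Big)\, \hat p_S^{\,2}.
\end{equation}

Let $|S| = m$. If $m = 0$, then $\gamma(S,i) = 0$. Otherwise, $\gamma(S,i)$ equals $a_m = \kappa_{m-1} + \theta\kappa_m$ for $i \in S$. It takes a single value for $i \notin S$, and that value is $-ma_m/(D-m)$ because $\sum_i (z_i + \theta) = 0$. The inner sum in \eqref{derivative} is therefore $(1-\theta^2)^2/(D-1)$ for $m = 1$, and it is $mDa_m^2/(D-m) = (1-\theta^2)^2\omega_m$ for $m \geq 2$. Using $A_1 \leq 1$, \eqref{large} and \eqref{slack}, we conclude that
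\[
Y^\dagger(1 \tensor E)Y \;\leq\; \frac{A_1}{D-1} + \sum_{m \geq 2} \omega_m A_m \;\leq\; \frac{1}{D-1} + \frac18 \sum_{m \geq 2} \lambda_m A_m \;\leq\; \frac N8. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{threshold}, condition (1) says that $k \leq \beta$. Thus, $(1) \Rightarrow (2)$ is Theorem \ref{upper}, and $(3) \Rightarrow (1)$ is Proposition \ref{cube}. The implication $(2) \Rightarrow (3)$ is trivial.
\end{proof}

\section{Homomorphisms and capacity}\label{homomorphisms}

In this section, all graphs are ordinary, finite and nonempty.

\begin{definition}[\cite{OP}]
We write $G \cto G'$ if there exist projections $p_x^s$ on a nonzero Hilbert space, for $x \in G$ and $s \in G'$, such that $\sum_s p_x^s = 1$ for all $x$, and such that $p_x^s p_y^t = 0$ whenever $x$ and $y$ are adjacent but $s$ and $t$ are equal or nonadjacent.
\end{definition}

The Lov\'asz number cannot by itself guarantee that $G \cto G'$. For instance, if $K_3 \cto G'$, then expanding $1 = (\sum_s p_1^s)(\sum_t p_2^t)(\sum_u p_3^u)$ and $p_1^s = p_1^s \cdot 1 \cdot 1 \cdot p_1^s$ produces a triangle in $G'$, whereas triangle-free graphs can have arbitrarily large $\tb$. However, doubling the target removes every such obstruction. The \emph{join} $G' \vee G'$ has vertices $(s, \epsilon)$, for $s \in G'$ and $\epsilon \in \{0,1\}$. Two of them are adjacent if their second coordinates differ or their first coordinates are adjacent.

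We use the following result of Cubitt, Man\v{c}inska, Roberson, Severini, Stahlke and Winter.

\begin{theorem}[\cite{CMRSSW}]\label{cubitt}
We have $\tb(G) \leq \tb(G')$ if and only if there exist a unit vector $w$ and vectors $w_x^s$ in a Hilbert space $W$, for $x \in G$ and $s \in G'$, such that
\begin{enumerate}
\item $\sum_s w_x^s = w$ for all $x$,
\item $w_x^s \perp w_x^t$ whenever $s \neq t$, and
\item $w_x^s \perp w_y^t$ whenever $x$ and $y$ are adjacent but $s$ and $t$ are equal or nonadjacent.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{join}
For all graphs $G$ and $G'$,
\[
G \cto G' \quad \Longrightarrow \quad \tb(G) \leq \tb(G') \quad \Longrightarrow \quad G \cto G' \vee G'.
\]
\end{theorem}

\begin{proof}
The first implication is known \cite{OP}. It follows from Theorem \ref{cubitt} by setting $w_x^s = p_x^s w$ for any unit vector $w$.

For the second, take vectors as in Theorem \ref{cubitt}. Let $Z = W \ominus \CC w$, and let $H = \bigoplus_{j \geq 0} Z^{\tensor j}$. By identifying $w \tensor \xi$ with $\xi$, we regard $W \tensor Z^{\tensor j}$ as the subspace $Z^{\tensor j} \oplus Z^{\tensor (j+1)}$ of $H$.

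Fix $x \in G$. The span of the vectors $w_x^s$ contains $w$, so it has the form $\CC w \oplus Z_x$ for a subspace $Z_x$ of $Z$. Define $M_{x,0} = \CC$ and $M_{x,j+1} = Z^{\tensor(j+1)} \ominus (Z_x \tensor M_{x,j})$. Regrouping as in the proof of Theorem \ref{upper}, we obtain orthogonal decompositions
\[
H = \bigoplus_{j \geq 0} (\CC w \oplus Z_x) \tensor M_{x,j} = \bigoplus_{j \geq 0} \bigoplus_{s \in G'} \CC w_x^s \tensor M_{x,j}.
\]
Let $p_x^{(s,\epsilon)}$ be the projection onto the sum of the spaces $\CC w_x^s \tensor M_{x,j}$ with $j \equiv \epsilon \pmod 2$. For each $x$, these projections sum to $1$.

Let $x$ and $y$ be adjacent, and let $(s,\epsilon)$ and $(t,\epsilon')$ be equal or nonadjacent in $G' \vee G'$. Then $\epsilon = \epsilon'$, and $w_x^s \perp w_y^t$. Let $j$ and $j'$ have the same parity. The spaces $\CC w_x^s \tensor M_{x,j}$ and $\CC w_y^t \tensor M_{y,j'}$ are orthogonal in their first tensor factors if $j = j'$, and they have no degree in common otherwise. Hence $p_x^{(s,\epsilon)} p_y^{(t,\epsilon')} = 0$.
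\end{proof}

The \emph{C*-independence number} $\alpha_{C^*}(G)$ is the largest $m$ such that $K_m \cto \overline G$, and the \emph{C*-Shannon capacity} is $\Theta_{C^*}(G) = \sup_m \alpha_{C^*}(G^{\boxtimes m})^{1/m}$. The complement of $\overline{K_2} \boxtimes G$ is $\overline G \vee \overline G$. Thus, Theorem \ref{join} implies that
\begin{equation}\label{alpha}
\alpha_{C^*}(G) \leq \vartheta(G) \qquad \text{and} \qquad \lfloor \vartheta(G) \rfloor \leq \alpha_{C^*}(\overline{K_2} \boxtimes G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{capacity}]
The first inequality of \eqref{alpha} and the multiplicativity of $\vartheta$ give $\Theta_{C^*}(G) \leq \vartheta(G)$. If $G$ is complete, then both sides equal $1$. Otherwise, $\overline{K_2}$ is an induced subgraph of $G$, so $\overline{K_2} \boxtimes G^{\boxtimes m}$ is an induced subgraph of $G^{\boxtimes(m+1)}$. The second inequality of \eqref{alpha} then gives $\alpha_{C^*}(G^{\boxtimes(m+1)}) \geq \lfloor \vartheta(G)^m \rfloor$. We take $(m+1)$-th roots and let $m \to \infty$.
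\end{proof}

We end with a characterization of the Lov\'asz number that mentions neither vectors nor semidefinite programs.

\begin{corollary}\label{unique}
Let $f$ be a real-valued function on isomorphism classes of graphs. The following are equivalent:
\begin{enumerate}
\item $f = \vartheta$
\item $f(\overline{K_m}) = m$ for all $m$, $f(G \boxtimes G') = f(G)f(G')$ for all $G$ and $G'$, and $f(G) \leq f(G')$ whenever $\overline G \cto \overline{G'}$
\end{enumerate}
\end{corollary}

\begin{proof}
The Lov\'asz number has these properties, by \cite{Lovasz} and Theorem \ref{join}. Assume (2). Then $f(G) \geq f(K_1) = 1$ for all $G$. By Theorem \ref{join}, the inequality $\vartheta(G) \leq \vartheta(G')$ implies that $f(G) \leq f(\overline{K_2} \boxtimes G') = 2f(G')$. Comparing $G^{\boxtimes m}$ with the edgeless graphs on $\lfloor \vartheta(G)^m \rfloor$ and $\lceil \vartheta(G)^m \rceil$ vertices, we obtain
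\[
\tfrac12 \lfloor \vartheta(G)^m \rfloor \leq f(G)^m \leq 2 \lceil \vartheta(G)^m \rceil .
\]
We take $m$-th roots and let $m \to \infty$.
\end{proof}

\appendix

\section{A postponed estimate}

\begin{lemma}\label{krawtchouk}
Fix $0 < \theta < 0.268$, and let $D$ range over the positive integers for which $d = (1+\theta)D/2$ is an integer. Let $z$ be uniformly distributed on the vectors in $\{\pm1\}^D$ with exactly $d$ negative coordinates. Let $\kappa_m = \EE\, z_1 \cdots z_m$, and define $\lambda_m$ and $\omega_m$ by \eqref{coefficients}. If $D$ is sufficiently large, then $\lambda_m \geq 9/10$ and $\omega_m \leq \lambda_m/8$ for all $2 \leq m < D/2$.
\end{lemma}

\begin{proof}
Multiplying the equation $\sum_i z_i = -\theta D$ by $z_1 \cdots z_m$ and averaging, we obtain
\[
(D-m)\kappa_{m+1} = -\theta D \kappa_m - m\kappa_{m-1}, \qquad \kappa_0 = 1, \quad \kappa_1 = -\theta.
\]
Hence, for each fixed $m$, we have $\kappa_m \to (-\theta)^m$ as $D \to \infty$.

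We claim that for large $D$, we have $|\kappa_m| \leq 0.8^m$ for all $m \leq D/2$. For $1 \leq m \leq D/4$, the recurrence gives $|\kappa_{m+1}| \leq 0.36\,|\kappa_m| + 0.34\,|\kappa_{m-1}|$. Since $0.36 \cdot 0.8 + 0.34 < 0.8^2$, the claim follows by induction in this range. For $D/4 \leq m \leq D/2$, we apply Parseval's identity on $\{\pm1\}^D$ to the density of $z$, obtaining
\[
\binom Dm \kappa_m^2 \leq 2^D \Big/ \binom Dd .
\]
We have $\binom Dl \geq 2^{h(l/D)D}/(D+1)$, where $h$ is the binary entropy. Here $h(d/D) \geq h(0.634) > 0.9$ and $h(m/D) \geq h(1/4) > 0.8$. Thus $|\kappa_m| \leq (D+1)2^{-0.35D}$, and this is at most $0.8^{D/2}$ for large $D$. The claim is proved.

The claim provides bounds on $|\kappa_m|$ and $\omega_m$ that are independent of $D$ and tend to zero with $m$. Consequently, the limits
\[
\lambda_m \to 1 - (-\theta)^{m-1}, \qquad\qquad \omega_m \to m\theta^{2m-2}
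\]
are uniform over $2 \leq m < D/2$. The first limit is at least $1 - \theta^2 > 0.92$. For $m = 2$, we have $2\theta^2 < (1+\theta)/8$ because $\theta < 0.268$. For $m \geq 3$, we have $m\theta^{2m-2} \leq 3\theta^4 < 0.02$. In the limit, both desired inequalities therefore hold with a margin that does not depend on $m$.
\end{proof}

\end{document}
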